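\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,times}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{f^{\mathrm{lo}}}
\newcommand{\hi}{f^{\mathrm{hi}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\disc}{disc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Semi-Random Unique Games up to Noise One Half\\
\large Constant Degree, Arbitrary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the semi-random model of Unique Games in which every constraint of a satisfiable instance is handed to an adversary independently with probability $\eps$. Kolla, Makarychev and Makarychev found solutions of value about $(1-\eps)/(1+\eps)$ when $\eps<1/3$ and the average degree is $\tilde\Omega(\log k)$, where $k$ is the number of labels. They also showed that the problem is hard for $\eps\ge1/2$ under the 2--to--2 conjecture.

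We give a polynomial-time algorithm for every $\eps<1/2$. It matches the value of the planted solution up to any $\delta>0$ once the average degree exceeds a constant that depends on $\eps$ and $\delta$ but not on $k$.

With no assumption on the graph, we satisfy a constant fraction of the constraints for every $\eps<1/2$, and a $1-O(\eps^{c})$ fraction for an absolute constant $c>0$. Under the same conjecture, we show that the value $1-\eps-\delta$ cannot be reached without some assumption on the degree.
\end{abstract}

\section{Introduction}

An instance of Unique Games consists of a graph $G=(V,E)$ with $n$ vertices and $m$ edges, a label set $[k]=\{0,\dots,k-1\}$, and a permutation $\pi_e$ of $[k]$ for every edge $e=(a,b)$. A labeling $x\in[k]^V$ satisfies $e$ if $x_b=\pi_e(x_a)$. Its \emph{value} is the fraction of satisfied edges, and $\cost(x)$ is the number of violated edges. Khot~\cite{Khot} conjectured that, for large $k$, it is NP-hard to find a labeling of any fixed positive value even when the optimum is close to $1$. A proof has been announced in a recent preprint~\cite{OA1}.

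Kolla, Makarychev and Makarychev~\cite{KMM} asked how much of this hardness survives when one step in the construction of the instance is random. We consider their ``random edges, adversarial constraints'' model.
\begin{enumerate}
\item An adversary picks $G$, a \emph{planted} labeling $x^*$, and constraints that $x^*$ satisfies.
\item Each edge joins the \emph{noise set} $F$ independently with probability $\eps$.
\item The adversary sees $F$ and overwrites the constraints on $F$ as she likes.
\end{enumerate}
For $\eps<1/3$ their algorithm finds a solution of value $(1-\eps-\delta)/(1+\eps+\delta)$, up to $O(1/k)$, provided that the average degree is $\tilde\Omega(\delta^{-3}(1/3-\eps)^{-4}\log k)$. For $\eps\geq1/2$ they prove, under the 2--to--2 conjecture, that no positive value can be guaranteed, even at large degree. To our knowledge these bounds have not been improved for general $k$.

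We close the gap between $1/3$ and $1/2$, remove the dependence of the degree on $k$, and reach the planted value. Throughout, $\eta=1/2-\eps$, and $C,c$ denote positive absolute constants whose values may change between occurrences.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$ and $\delta\in(0,1)$ there is an algorithm, running in time polynomial in $m$ and $k$, with the following guarantee. On a semi-random instance of average degree at least $C\eta^{-9}\delta^{-18}$, with probability $1-o(1)$ it finds a labeling $x$ with
\[\cost(x)\le\cost(x^*)+\delta m.\]
In particular, $x$ has value at least $1-\eps-\delta-o(1)$.
\end{theorem}

\begin{theorem}\label{thm:all}
For every $\eps\in(0,1/2)$ there is an algorithm, running in time polynomial in $m$ and $k$, that on a semi-random instance with an arbitrary graph finds, with probability $1-o(1)$, a labeling of value at least $\max\{c\eta^{9},\,1-C\eps^{c}\}$.
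\end{theorem}

The range $\eps<1/2$ is the largest possible, by the hardness result of~\cite{KMM}. The conjecture used there follows from the 2--to--1 conjecture with perfect completeness, whose proof has also been announced~\cite{OA2}. Our algorithms depend on neither announcement. The value $1-\eps$ is also the best possible. If $G$ is complete, $k=2$, and all constraints on $F$ are flipped, a union bound shows that the optimum is $1-\eps+o(1)$. Finally, Theorem~\ref{thm:hard} shows that the degree assumption in Theorem~\ref{thm:main} cannot be dropped altogether.

The closest later results concern other problems and require polylogarithmic degree. Makarychev, Makarychev and Vijayaraghavan~\cite{MMV} treat Correlation Clustering under the same kind of noise, with additive error $O(n\log^3n)$. Guruswami, Hsieh, Kothari and Manohar~\cite{GHKM} identify almost all flipped constraints of a noisy 2-XOR instance (so $k=2$) for every $\eps<1/2$, at average degree $\Omega(\log^3 n)$.

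\textbf{What remains open.} On arbitrary graphs we lose $O(\eps^{c})$, and we do not know whether the loss can be reduced to $O(\eps)$. Our degree bound depends on $\delta$ through a higher power than that of~\cite{KMM}, and the exponent of our running time depends on $\eps$ and $\delta$. We do not address the other semi-random models of~\cite{KMM}.

\subsection{Overview of Techniques}

Suppose first that $G$ is an expander of polylogarithmic degree. Then $F$ carries less than half of the energy $\sum_{(a,b)\in E}(f_a-f_b)^2$ of every nonconstant function $f$. This spectral fact, together with expander decomposition, is the basis of~\cite{GHKM}. Take two labelings whose sets of violated edges both have this property, and let $y$ be the indicator of the vertices where they agree. Since the constraints are permutations, $y$ changes only across edges that one of the labelings violates. These edges carry all the energy of $y$, so $y$ is constant. The argument is a low-degree sum-of-squares proof. Hence an SDP in the style of Lasserre and Parrilo~\cite{Las,Par} finds $x^*$ once we guess one label. (Comparing two solutions within such an SDP is also the approach of~\cite{BBKSS} to Unique Games on certified small-set expanders.)

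At constant degree the spectral fact is false: a constant fraction of the vertices may have all their edges in $F$. We cannot treat these edges as a little worst-case noise, because that is the Unique Games problem itself. Instead, we let a labeling come with a \emph{certificate}. The certificate flags a sparse set of vertices and proves the energy inequality up to an error term, namely the high-frequency part of $f$ on the flagged vertices.

To compare two certified labelings, we let every flagged vertex claim $\mu$ private vertices by a greedy search. This is similar in spirit to cluster growth in the union--find decoder~\cite{DN}. We then repair $y$ on the small pockets that the violated edges cut off, so that each flagged vertex has the same value as its private vertices. The error term becomes an $O(1/\mu)$ fraction of the total high-frequency mass, plus a low-frequency term that the certificate also controls. The searches form connected clusters of size $O(\log n)$, so an SDP of polynomial size can follow the whole argument. Rounding is then trivial, and this is why $k$ does not enter the degree bound.

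\section{Notation and Preliminaries}

Graphs may have parallel edges but have no loops, and input graphs have no isolated vertices. Each edge has a fixed orientation. Probabilities are over $F$, and the guarantees hold for all choices of the adversary simultaneously. The $o(1)$ terms tend to zero as the graph grows, uniformly in $k$. As is customary, we treat eigenvector computations and SDP solutions as exact.

For $e=(a,b)$ and $f\in\mathbb{R}^V$, let $\nabla_ef=f_a-f_b$. For $Z\subseteq E$, let $\En_Z(f)=\sum_{e\in Z}(\nabla_ef)^2=f^TL_Zf$, and put $\En=\En_E$ and $L=L_E$. We write $\|f\|_S^2=\sum_{v\in S}f_v^2$. An edge \emph{touches} a set if it has an endpoint in it. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. In a graph of maximum degree $\Delta$, a vertex lies in at most $\Delta^{2j}$ connected sets of size $j$.

We use Cheeger's inequality for graphs of maximum degree at most $d$ in two standard forms. If $f\ge0$ is nonzero, some level set $S$ within its support has $|\partial S|\le |S|\sqrt{2d\,\En(f)}/\|f\|$. Also, one can efficiently find $S$ with $1\le|S|\le n/2$ and $|\partial S|\le|S|\sqrt{2d\lambda_2(L)}$.

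\begin{lemma}[Matrix Bernstein inequality, see~\cite{Tropp}]\label{lem:bern}
Let $X_i$ be independent positive semidefinite $n\times n$ matrices with $\|X_i\|\le\beta$ and $\|\sum_i\E X_i\|\le1$. For $0<t\le1$,
\[\Pr\Big(\Big\|\sum_i(X_i-\E X_i)\Big\|\ge t\Big)\le2n\,e^{-t^2/(3\beta)}.\]
\end{lemma}
We always apply it with $\beta=O(\log^{-10}n)$ and $t=\log^{-4}n$, so the probability is $n^{-\omega(1)}$. The next lemma is the splitting argument of van den Berg and Kesten~\cite{BK}.

\begin{lemma}\label{lem:BK}
Let $A_1,A_2,\dots$ be finitely many events, all increasing or all decreasing in $F$, where $A_i$ is determined by $F\cap E_i$. Let $\mathcal I$ be a collection of index sets such that the sets $E_i$, $i\in I$, are pairwise disjoint for each $I\in\mathcal I$. Then the probability of $\bigcup_{I\in\mathcal I}\bigcap_{i\in I}A_i$ does not decrease if every $A_i$ is evaluated on its own independent copy of $F$.
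\end{lemma}
\begin{proof}
Assume the events are increasing; the other case is symmetric. Replace the coin of one edge $e$ at a time by independent copies, and condition on all other coins. Each $I$ contains at most one event that depends on $e$. So the union is certain, or impossible, or equivalent to $e\in F$. In the last case, after the replacement it is implied by the success of one particular copy.
\end{proof}

\section{Random Edges, Adversarial Constraints on Smooth Graphs}

In this section we recover most of $x^*$ on graphs whose low eigenvectors are spread out. Section~\ref{sec:general} reduces the general case to this one. The numbers $d\ge3$, $\lambda\in(0,1]$ and $\eps$ are constants, and $n$ is large.

Consider a connected graph of maximum degree at most $d$. Let $\Pi$ be the projection onto the eigenvectors of $L$ with eigenvalue less than $\lambda d$. Put
\[\lo=\Pi f,\qquad\hi=f-\lo,\qquad\hat f=L^{1/2}f,\qquad h_e=(L^{+})^{1/2}\Pi(\one_a-\one_b)\ \text{ for }e=(a,b),\]
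where $L^+$ is the pseudoinverse. Then
\begin{equation}\label{eq:basic}
\|\hat f\|^2=\En(f),\qquad\nabla_e\lo=\langle h_e,\hat f\rangle,\qquad\sum_eh_eh_e^T\preceq I,\qquad\lambda d\,\|\hi\|^2\le\En(f).
\end{equation}

\begin{definition}
The graph is \emph{$\lambda$-smooth} if $\|h_e\|^2\le\ell:=\log^{-15}n$ for every edge $e$.
\end{definition}

\begin{theorem}\label{thm:smooth}
Suppose that either
\[\text{\rm(a) }\ \eps<1/2\text{ and }d\ge C(\eta\lambda)^{-9},\qquad\text{or}\qquad\text{\rm(b) }\ \eps\le\big(\lambda/(200d^2)\big)^{301}.\]
There is a polynomial-time algorithm that, given a semi-random instance on a $\lambda$-smooth graph, outputs a list of labelings. With probability $1-o(1)$, one of them differs from $x^*$ on at most $\lambda n$ vertices.
\end{theorem}

\textbf{Parameters.} In case (a), let $\theta=\eta\lambda/16$, $\kappa=\eta/2$ and $K=6/\theta$. In case (b), let $\kappa=1/4$ and $K=4$. In both cases let $\mu=\lceil8K/(\kappa\lambda)\rceil$. We partition $V$ into \emph{cells} of size at most $\Lambda$ and fix a number $\rho$ as follows.
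\begin{itemize}
\item[(a)] The cells are single vertices, $\Lambda=1$, and $\rho=1/(2\mu)$. Note that $\mu=\lceil 6/\theta^2\rceil\le d$.
\item[(b)] The cells are trees with between $\mu$ and $\Lambda=(d+1)\mu$ vertices, and $\rho=1/6$. To find them, repeatedly detach from a rooted spanning tree a lowest subtree with at least $\mu$ vertices, and join the remainder to the last one. We call the edges of these trees \emph{tree edges}.
\end{itemize}
A reader interested only in Theorem~\ref{thm:main} may ignore case (b). Let
\[\Delta=d\Lambda\ge\mu,\qquad q=\lfloor\log n/(10\log\Delta)\rfloor.\]
At most $\Delta$ edges touch a cell. Distances between cells are measured in the graph obtained by contracting them. A \emph{region} is a connected union of cells, and $\|B\|$ denotes the number of cells that meet $B$. For $U\subseteq V$, a connected set $B$ is \emph{$U$-dense} if $|B\cap U|\ge\rho\|B\|$.

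For $v\in V$ and $1\le j\le q$, let $\Sigma_{v,j}=\sum h_eh_e^T$, where the sum is over the edges touching a cell at distance less than $j$ from the cell of $v$. Let $\Sigma'_{v,j}$ be obtained from $\Sigma_{v,j}$ by replacing each eigenvalue $t$ with $\min(t,\ell)$, and define
\[M_{v,j}=2(\Lambda j)^3\,\Sigma'_{v,j}.\]
For each edge $e$ in the sum, $h_e^T(\Sigma'_{v,j})^+h_e\le h_e^T\Sigma_{v,j}^+h_e+\|h_e\|^2/\ell\le2$. Therefore,
\begin{equation}\label{eq:cap}
h_eh_e^T\preceq2\Sigma'_{v,j}.
\end{equation}

\begin{definition}
Fix a root $r\in V$ and a label $i_0$. A \emph{configuration} is a tuple $(x,Z,U,g)$, where $x$ is a labeling with $x_r=i_0$, $Z\subseteq E$, $U\subseteq V$, and $g\in\{0,1\}^{V\times\{1,\dots,q\}}$. We require that a tree edge lies in $Z$ exactly when both of its ends lie in $U$, and that
\begin{itemize}
\item[\rm(C0)] no $U$-dense set contains $r$ or meets $q$ or more cells.
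\end{itemize}
A configuration is a \emph{certificate} if, in addition,
\begin{itemize}
\item[\rm(C1)] $x$ satisfies every edge outside $Z$;
\item[\rm(C2)] $\En_Z(f)\le(\frac12-\kappa)\En(f)+Kd\,\|\hi\|_U^2$ for all $f$;
\item[\rm(C3)] $\sum_{v\in B}g_{v,\|B\|}\ge1$ for every $U$-dense set $B$;
\item[\rm(C4)] $\sum_{v,j}g_{v,j}\,\hat f^TM_{v,j}\hat f\le\Delta^{-5}\En(f)$ for all $f$, and $|U|\le\Delta^{-5}n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exist}
With probability $1-o(1)$, there is a certificate $(x^*,Z^*,U^*,g^*)$ for some root $r$ and the label $i_0=x^*_r$.
\end{lemma}

\textbf{The SDP.} Fix $r$ and $i_0$. We work with real functions on the set of configurations. Let $x_{v,i}$, $z_e$ and $u_v$ be the indicators of $x_v=i$, $e\in Z$ and $v\in U$. Call a function \emph{local} if, for some region $R$ with $\|R\|\le q$, it depends only on $U\cap R$ and on which edges touching $R$ lie in $Z$. Let $\calP_t$ be the span of the products of $t$ factors, each of which is a local function, some $x_{v,i}$, or some $g_{v,j}$. The SDP asks for a linear functional $\pE$ on $\calP_8$ such that:
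\begin{itemize}
\item[(S0)] $\pE1=1$, and $\pE p^2\ge0$ for $p\in\calP_4$;
\item[(S1)] $\pE[p\,(1-z_e)(x_{a,i}-x_{b,\pi_e(i)})]=0$ for $e=(a,b)$, $i\in[k]$ and $p\in\calP_6$;
\item[(S2)] the inequalities in (C2) and (C4) hold after applying $\pE$ to both sides, for every vector $f$ with entries in $\calP_2$;
\item[(S3)] $\pE\big[p^2\,\one\{B\text{ is $U$-dense}\}\big(\sum_{v\in B}g_{v,\|B\|}-1\big)\big]\ge0$ for $p\in\calP_3$ and connected $B$ with $\|B\|<q$.
\end{itemize}
Evaluation at a certificate is a feasible solution.

This SDP has size $n^{O(\Delta)}k^{O(1)}$. Indeed, there are $O(n^2)$ regions with at most $q$ cells, and each involves $O(\Delta q)$ bits. Each space $\calP_t$, $t\le8$, is spanned by polynomially many multilinear monomials in the following variables: $x_{v,i}$ with $v\ne r$ and $i\ne0$ (at most one per vertex), $g_{v,j}$, $z_e$ for non-tree edges, and $u_v$. Condition (C0) is preserved when $U$ shrinks. Hence a monomial vanishes identically if the set $A$ of vertices in its $u$-variables violates (C0), and the remaining monomials are linearly independent. Since $|A|=O(\log n)$, we can test (C0) by enumerating the regions with at most $|A|/\rho$ cells. So we have an explicit basis, in which (S0)--(S3) are linear and semidefinite constraints.

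\medskip\hrule\smallskip
\noindent\textbf{Input:} An instance on a $\lambda$-smooth graph.\qquad\textbf{Output:} A list of labelings.

\noindent For every root $r\in V$ and label $i_0\in[k]$:
\begin{enumerate}\itemsep=0pt
\item Solve the SDP. If it is infeasible, go on to the next pair.
\item Give each vertex $v$ a label $i$ maximizing $\pE x_{v,i}$, and add this labeling to the list.
\end{enumerate}
\hrule\medskip

\begin{lemma}\label{lem:round}
If $(x^*,Z^*,U^*,g^*)$ is a certificate for $r$ and $i_0$, then every solution of the SDP for $r$ and $i_0$ gives a labeling that differs from $x^*$ on at most $\lambda n$ vertices.
\end{lemma}

Lemmas~\ref{lem:exist} and~\ref{lem:round} imply Theorem~\ref{thm:smooth}.

\subsection{The Planted Labeling Has a Certificate: Proof of Lemma~\ref{lem:exist}}

We first give a criterion for (C0), (C3) and (C4), and then verify it in the two cases.

\begin{lemma}\label{lem:marks}
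Suppose that every region $R$ comes with an increasing and a decreasing event. Each is determined by the edges of $F$ touching $R$ and has probability at most $\Delta^{-25\|R\|}$. Call $R$ \emph{heavy} if one of its events occurs. Suppose also that $F$ determines a set $U$ and a partition of $V$ into regions, called \emph{parts}, such that for every $U$-dense set $B$ the union $\tilde B$ of the parts meeting $B$ is heavy. Then, with probability $1-o(1)$, there are $r$ and $g$ for which {\rm(C0), (C3)} and {\rm(C4)} hold.
\end{lemma}
\begin{proof}
The probability that some region with at least $q$ cells is heavy is at most $2n\sum_{j\ge q}\Delta^{-23j}=o(1)$. A given vertex lies in a heavy region with fewer than $q$ cells with probability at most $2\sum_{j\geq 1}\Delta^{-23j}<1/2$. These events are independent for vertices whose cells are at pairwise distance more than $2q$, and we can choose $\Omega(n^{0.8})$ such vertices. So, with probability $1-o(1)$, some vertex $r$ lies in no heavy region. As $B\subseteq\tilde B$, this gives (C0).

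Go through the sets $\tilde B$ in order of decreasing $\|\tilde B\|$, and keep each one that is disjoint from those already kept. Let $\calF$ be the resulting family. Set $g_{v,j}=1$ exactly when $v\in R$ and $j\le\|R\|$ for some $R\in\calF$. For every $U$-dense $B$, the set $\tilde B$ meets some $R\in\calF$ with $\|R\|\ge\|\tilde B\|\ge\|B\|$. They share a whole part, so $B$ itself meets $R$. This proves (C3). Taking singletons for $B$, we also see that $\calF$ covers $U$.

For a region $R$ with $\|R\|=j<q$, put
\[X_R=\frac{|R|}{n}I+\sum_{v\in R}\sum_{i\le j}M_{v,i}.\]
To prove (C4) it suffices to show that $\sum_{R\in\calF}X_R\preceq\Delta^{-5}I$. We have $\|X_R\|=O(\log^5n\cdot\ell)=O(\log^{-10}n)$. Also, $M_{v,i}\preceq2(\Lambda j)^3\Sigma_{v,j}$ for $i\le j$. A vertex lies in at most $\Delta^{2j}$ regions with $j$ cells, and an edge contributes to $\Sigma_{v,j}$ for at most $2\Lambda\Delta^j$ vertices $v$. By~\eqref{eq:basic},
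\[\sum_{R:\|R\|=j}X_R\preceq\big(\Delta^{2j}+4\Lambda^4j^4\Delta^{3j}\big)I\preceq\Delta^{13j}I.\]
Fix $j$ and one of the two kinds of events. If these events were independent, Lemma~\ref{lem:bern} would bound the norm of the sum of $X_R$ over all occurring events by $\Delta^{-12j}+\log^{-4}n$, with probability $1-n^{-\omega(1)}$. By Lemma~\ref{lem:BK}, with at least this probability the same bound holds for the actual events, simultaneously for all families of regions no two of which are touched by a common edge.

The members of $\calF$ with $j$ cells are disjoint, so each is adjacent to at most $\Delta j$ others. Hence they split into $2(\Delta j+1)\le\Delta^{4j}$ families of this type. Therefore,
\[\Big\|\sum_{R\in\calF}X_R\Big\|\le\sum_{j\ge1}\Delta^{-8j}+O(q^2\log^{-4}n)\le\Delta^{-5}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist} in case (a)]
Take $Z^*=F$, so that (C1) holds. Let $\xi_e=\one\{e\in F\}-\eps$ and $Y=L_F-\eps L$. Then $f^TYf=\sum_e\xi_e(\nabla_ef)^2$ and $\|Y\|\le2d$. For $W\subseteq V$ and a sign $\sigma$, define
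\[\disc^\sigma(W)=\max\{\sigma f^TYf: f\in[-1,1]^W\},\]
where vectors are extended by zero. Let $\tau=\theta^2/1024$. A \emph{defect of sign $\sigma$} is a connected set $W$ with $\disc^\sigma(W)\ge\tau d|W|$. Choose a maximal family of disjoint defects, and let $U^*$ be its union. The parts are these defects and the remaining single vertices.

\emph{Conditions (C0), (C3) and (C4).} The two events for a region $R$ are $\disc^\pm(R)\ge\tau d|R|/(4\mu)$. One is increasing and the other is decreasing. We have $\disc^\pm(R)\le\max f^TYf'$, where $f,f'$ range over $\{\pm1\}^R$. Each $f^TYf'$ is a sum of at most $d|R|$ independent centered terms, each with range at most $4$. By Hoeffding's inequality, each event has probability at most
\[4^{|R|}\exp\Big(-\frac{\tau^2d|R|}{128\mu^2}\Big)\le d^{-25|R|},\]
because $\tau^2/\mu^2=\Theta(\theta^8)$ and $d\ge C(\eta\lambda)^{-9}$.

Let $B$ be $U^*$-dense. Since $\tilde B\setminus B\subseteq U^*$, we have $|\tilde B\cap U^*|\ge|\tilde B|/(2\mu)$. So, for some $\sigma$, the chosen defects of sign $\sigma$ in $\tilde B$ have total size at least $|\tilde B|/(4\mu)$. Add up their maximizing vectors with independent random signs. The cross terms vanish in expectation, so $\disc^\sigma(\tilde B)\ge\tau d|\tilde B|/(4\mu)$. Thus Lemma~\ref{lem:marks} applies.

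\emph{Condition (C2).} We bound the three terms of $f^TYf$ separately.

For the high frequencies, we pass from discrepancy to eigenvalues as in Bilu and Linial~\cite{BL}. Let $S\subseteq V\setminus U^*$. No connected component of $S$ is a defect, so $\disc^\pm(S)\le\tau d|S|$. By polarization, $|f^TYf'|\le2\tau d|S|$ for $f,f'\in[-1,1]^S$. Now let $w$ be supported outside $U^*$. Let $w^{(i)}$ be its restriction to $S_i=\{v:2^i\le|w_v|<2^{i+1}\}$, for $i\in\mathbb Z$. Then
\[|(w^{(i)})^TYw^{(j)}|\le8\tau d\,2^{i+j}(|S_i|+|S_j|)\le8\tau d\,2^{|i-j|}\big(\|w^{(i)}\|^2+\|w^{(j)}\|^2\big).\]
Let $J=\lceil\log_2(4/\theta)\rceil$. The pairs with $|i-j|\le J$ contribute at most $64\cdot2^J\tau d\|w\|^2$ to $|w^TYw|$. An edge $(a,b)$ between more distant levels has $|w_aw_b|\le2^{-J}(w_a^2+w_b^2)$, so the other pairs contribute at most $2^{1-J}d\|w\|^2$. Hence $|w^TYw|\le\theta d\|w\|^2$. Splitting $\hi$ into its parts outside and inside $U^*$, we get
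\begin{align*}
(\hi)^TY\hi&\le\theta d\|\hi\|^2+4d\|\hi\|\,\|\hi\|_{U^*}+2d\|\hi\|_{U^*}^2\\
&\le2\theta d\|\hi\|^2+\frac{6d}\theta\|\hi\|_{U^*}^2\le\frac\eta8\En(f)+Kd\|\hi\|^2_{U^*}.
\end{align*}

For the low frequencies, Lemma~\ref{lem:bern} gives, with probability $1-o(1)$,
\[(\lo)^TY\lo=\hat f^T\Big(\sum_e\xi_eh_eh_e^T\Big)\hat f\le\frac\eta8\En(f)\quad\text{for all }f.\]

For the cross term, let $p_v$ and $p'_v$ be the sums of $\xi_eh_e$ over the edges leaving and entering $v$, respectively. Then $(Y\lo)_v=\langle p_v-p'_v,\hat f\rangle$. The matrices $p_vp_v^T$ are independent and have norm at most $d^2\ell$. Their expected sum is $\eps(1-\eps)\sum_eh_eh_e^T\preceq I/4$. The same holds for the vectors $p_v'$. By Lemma~\ref{lem:bern}, with probability $1-o(1)$ we have $\|Y\lo\|^2\le2\En(f)$ for all $f$, and so
\[2(\hi)^TY\lo\le\frac{2\sqrt2}{\sqrt{\lambda d}}\,\En(f)\le\frac\eta8\En(f).\]
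Altogether, $\En_F(f)\le(\eps+3\eta/8)\En(f)+Kd\|\hi\|_{U^*}^2$, which implies (C2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist} in case (b)]
Let $U^*$ be the set of endpoints of edges in $F$, and let $Z^*\supseteq F$ consist of all edges with both ends in $U^*$. The parts are the cells. The increasing event for $R$ is $|R\cap U^*|\ge\|R\|/6$, and the decreasing event is empty. Clearly $\tilde B$ is heavy whenever $B$ is $U^*$-dense. If $\|R\|=j$, the event requires at least $j/12$ of the at most $\Delta j$ edges touching $R$ to lie in $F$. Its probability is at most $(33\Delta\eps)^{j/12}\le\Delta^{-25j}$, since $\Delta\le172d^2/\lambda$. So Lemma~\ref{lem:marks} applies.

By (C3), $g^*_{v,1}=1$ for all $v\in U^*$. By~\eqref{eq:cap} and (C4),
\[\En_{Z^*}(\lo)\le d\sum_{v\in U^*}\hat f^TM_{v,1}\hat f\le d\Delta^{-5}\En(f)\le\En(f)/8.\]
Also $\En_{Z^*}(\hi)\le2d\|\hi\|^2_{U^*}$. Now (C2) follows from $\En_{Z^*}(f)\le2\En_{Z^*}(\lo)+2\En_{Z^*}(\hi)$.
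\end{proof}

\subsection{SDP Rounding: Proof of Lemma~\ref{lem:round}}

The starred certificate is fixed, while $(x,Z,U,g)$ ranges over all configurations. Put
\[y_v=x_{v,x^*_v},\qquad\bar Z=Z\cup Z^*,\qquad\bar U=U\cup U^*.\]

\textbf{Private vertices.} Order the edges as follows: first the tree edges outside $\bar Z$, then the other edges outside $\bar Z$, and then the edges of $\bar Z$. Break ties by a fixed order. The \emph{search} from a vertex $a$ starts with the set $\{a\}$ and repeatedly adds a vertex using the first edge that leaves the current set.

Given $A\subseteq\bar U$, process its vertices in a fixed order. Each $a\in A$ runs its search until it has visited $\mu$ vertices that have no owner yet, and it becomes their owner. There is enough room: $V$ is neither $U$-dense nor $U^*$-dense by (C0), so $\mu|\bar U|<2\mu\rho\|V\|\le n$. Let $T(A)$ be the set of owned vertices. It is also the set of all visited vertices. The process has two properties.
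\begin{itemize}
\item[(P1)] If $A'\subseteq A$, then each search made for $A'$ is an initial segment of the same search made for $A$. In particular, $T(A')\subseteq T(A)$. This follows by induction, since a search goes at least as far when more vertices are already owned.
\item[(P2)] A connected component $B$ of $T(A)$ has exactly $\mu|A\cap B|$ vertices. For $A'\subseteq A$, the process inside $B$ depends only on $A'\cap B$. Both statements hold because, by (P1), every search stays within one component of $T(A)$.
\end{itemize}
Let $T=T(\bar U)\supseteq\bar U$. We call the connected components of $T$ \emph{clusters}.

\begin{claim}\label{cl:dense}
Every cluster $B$ is $U$-dense or $U^*$-dense. Hence $\|B\|<q$ and $r\notin B$.
\end{claim}
\begin{proof}
It suffices to show that $|B\cap\bar U|\ge2\rho\|B\|$. In case (a) this is (P2). In case (b), the tree edges outside $\bar Z$ split the cells into \emph{fragments}, and a search completes a fragment before it leaves it. So a cell that meets $B$ satisfies one of the following: it contains the last vertex of a search in $B$; it is a single fragment contained in $B$; or it has a proper fragment contained in $B$. Each option accounts for at most $|B\cap\bar U|$ cells. For the second, this is because cells have at least $\mu$ vertices. For the third, it is because a proper fragment contains a vertex of $\bar U$.
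\end{proof}

A \emph{pattern} is a pair $(B,\omega)$, where $B$ is connected, $\|B\|<q$, and $\omega$ specifies $U$ on the smallest region containing $B$ and specifies $Z$ on the edges touching that region. Let $c_{B,\omega}$ be the indicator that $B$ is a cluster and the configuration agrees with $\omega$. We ignore patterns for which it is identically zero. When $c_{B,\omega}=1$, the pattern determines all searches and owners in $B$.

\begin{claim}
$c_{B,\omega}\in\calP_1$.
\end{claim}
\begin{proof}
Hold $\bar Z$ fixed, and let $\phi(A)$ be the indicator that $B$ is a component of $T(A)$. By M\"obius inversion,
\[\phi(\bar U)=\sum_{A\subseteq\bar U}\psi(A),\qquad\text{where}\quad\psi(A)=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\phi(A').\]
If $B\not\subseteq T(A)$, then $\psi(A)=0$ by (P1). Suppose that $B\subseteq T(A)$ and that $T(A)$ has a component not containing $B$. Pick $a\in A$ in that component. By (P2), $\phi(A')$ does not depend on whether $a\in A'$, so again $\psi(A)=0$.

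Thus only those $A$ contribute for which $B'=T(A)$ is connected and contains $B$. Such a set $B'$ lies in a cluster, so $\|B'\|<q$. Hence
\[\phi(\bar U)=\sum_{\substack{B'\supseteq B\text{ connected}\\ \|B'\|<q}}\ \sum_{A\subseteq B'}\one\{A\subseteq\bar U\}\,\one\{T(A)=B'\}\,\psi(A).\]
Each summand depends only on $U\cap B'$ and on the edges of $Z$ touching $B'$. So it is local, and it remains local after multiplication by the indicator of $\omega$.
\end{proof}

In particular, the indicator $t_v=\sum_{(B,\omega):v\in B}c_{B,\omega}$ of $v\in T$ belongs to $\calP_1$.

\textbf{Repairing $y$.} For a cluster $B$, let $\Gamma_B$ be the graph formed by the edges touching $B$ that lie outside $\bar Z$ or were used by a search. Call its vertices outside $B$ \emph{outer}. They do not belong to $T$.

A simple path in $\Gamma_B$ between two outer vertices has no edge in $\bar Z$. Otherwise, its latest edge $e$ in our order lies in $\bar Z$ and so was used by a search. Then $e$ is the first edge leaving some set $S\subseteq B$. Both ends of the path are outside $S$, so the path has another edge leaving $S$. That edge comes after $e$, a contradiction.

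Define $f_v=y_v$ for $v\notin T$. In each component of $\Gamma_B$, choose an outer vertex $a$ by a fixed rule, and set $f_v=y_a$ for all vertices $v\in B$ of the component. If the component has no outer vertex, set $f_v=0$ instead. The choice depends only on the pattern, so $f_v\in\calP_2$. By construction,
\begin{equation}\label{eq:own}
f_a=f_b\quad\text{whenever $a$ owns $b$.}
\end{equation}
We will repeatedly use the following consequence of (S0). If $\chi\in\calP_2$ takes values in $\{0,1\}$ and $Q$ is a positive semidefinite quadratic form, then $\pE[\chi Q(f)]=\pE[Q(\chi f)]\ge0$.

\begin{claim}\label{cl:support}
$\pE\,\En(f)\le\pE\,\En_Z(f)+\pE\,\En_{Z^*}(f)$.
\end{claim}
\begin{proof}
It suffices to show that $\pE[(1-z_e)(\nabla_ef)^2]=0$ for each $e\notin Z^*$. The edge $e$ touches at most one cluster. So we can write $1$ as a sum of indicators $\chi\in\calP_1$: one for each pattern whose set $B$ is touched by $e$, and one for the event that $e$ does not touch $T$.

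Whenever $\chi(1-z_e)=1$, the difference $\nabla_ef$ equals the difference of $y$ between the ends of a path $P$ that avoids $\bar Z$ and depends only on $\chi$. The path is $e$ itself, or is empty, or joins two outer vertices. Therefore,
\[\chi(1-z_e)(\nabla_ef)^2=\chi(1-z_e)\,\nabla_ef\sum_{e'\in P}\pm(1-z_{e'})\nabla_{e'}y.\]
The labeling $x^*$ satisfies every $e'\in P$, so $\pE$ vanishes on each term by (S1).
\end{proof}

\begin{claim}\label{cl:flag}
$\displaystyle\pE\|\hi\|^2_{\bar U}\le\Big(\frac2{\mu\lambda d}+4\Delta^{-5}\Big)\pE\,\En(f)$.
\end{claim}
\begin{proof}
Fix a pattern $(B,\omega)$, and put $\chi=c_{B,\omega}$ and $j=\|B\|$. If $a$ owns $b$, then~\eqref{eq:own} gives $\chi\hi_a=\chi(\hi_b+\lo_b-\lo_a)$. Square this identity, use $(s+t)^2\le2s^2+2t^2$, average over the $\mu$ vertices $b$ owned by $a$, and sum over $a$. We obtain
\begin{equation}\label{eq:local}
\pE\big[\chi\|\hi\|^2_{B\cap\bar U}\big]\le\frac2\mu\pE\big[\chi\|\hi\|_B^2\big]+2\pE[\chi Q(f)],
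\end{equation}
where $Q(f)=\frac1\mu\sum(\lo_a-\lo_b)^2$, summed over the $|B|$ pairs in $B$ such that $a$ owns $b$.

Each such pair is joined within $B$ by a path with fewer than $|B|\le\Lambda j$ edges. By Cauchy--Schwarz and~\eqref{eq:cap}, for every $v\in B$ we have the inequality of quadratic forms $Q(f)\le\hat f^TM_{v,j}\hat f$. By Claim~\ref{cl:dense}, the pattern makes $B$ either $U^*$-dense or $U$-dense. Using (C3) in the first case and (S3) in the second,
\[\pE[\chi Q(f)]\le\sum_{v\in B}\pE\big[\chi(g_{v,j}+g^*_{v,j})Q(f)\big]\le\sum_{v\in B}\pE\big[\chi(g_{v,j}+g^*_{v,j})\hat f^TM_{v,j}\hat f\big].\]
Now sum~\eqref{eq:local} over all patterns. Every vertex lies in at most one cluster, so
\[\pE\|\hi\|_{\bar U}^2\le\frac2\mu\pE\|\hi\|^2+2\sum_{v,j}\pE\big[(g_{v,j}+g_{v,j}^*)\hat f^TM_{v,j}\hat f\big].\]
The claim follows from~\eqref{eq:basic}, (C4) and (S2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
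Apply (C2) to $Z^*$ and (S2) to $Z$. By Claim~\ref{cl:support},
\[\pE\,\En(f)\le(1-2\kappa)\pE\,\En(f)+2Kd\,\pE\|\hi\|^2_{\bar U}.\]
Then Claim~\ref{cl:flag} gives
\[\kappa\,\pE\,\En(f)\le\Big(\frac{2K}{\mu\lambda}+4Kd\Delta^{-5}\Big)\pE\,\En(f)\le\frac\kappa2\,\pE\,\En(f).\]
Here we used $K\le\kappa\lambda\mu/8$ and $\mu,d\le\Delta$. So $\pE(\nabla_ef)^2=0$ for every edge $e$. By Cauchy--Schwarz and connectivity, $\pE[p(f_v-f_r)]=0$ for all $v$ and all $p\in\calP_4$. Since $r\notin T$, we have $f_r=y_r=1$. Therefore,
\[\pE y_v\ge\pE[(1-t_v)y_v]=\pE[(1-t_v)f_v]=1-\pE t_v.\]
Moreover, $\sum_v\pE t_v=\mu\,\pE|\bar U|\le2\mu\Delta^{-5}n$. A vertex can receive a label other than $x_v^*$ only if $\pE y_v\le1/2$. So there are at most $4\mu\Delta^{-5}n\le\lambda n$ such vertices.
\end{proof}

\section{General Graphs: Proof of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:general}

\begin{lemma}\label{lem:reduce}
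There is an absolute integer constant $C_0\ge3$ with the following property. Let $D\ge1$ be an integer, and suppose that $d=C_0D$, $\lambda$ and $\eps$ satisfy {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:smooth}. Then, on graphs of average degree at least $D$, we can find in polynomial time a labeling $x$ with $\cost(x)\le\cost(x^*)+C\sqrt\lambda\,m$, with probability $1-o(1)$.
\end{lemma}
\begin{proof}
\emph{Degree reduction.} We use expander replacement~\cite{PY}. Replace each vertex $v$ by a cloud of $\lceil\deg(v)/D\rceil$ copies, and give each copy at most $D$ of the edges of $v$. On each cloud put an expander of maximum degree at most $(C_0-1)D$, in which every set $S$ of at most half the copies has at least $2D|S|$ leaving edges. These edges carry identity constraints. The new graph has maximum degree at most $d$ and has $n'\le2m/D+n\le4m/D$ vertices. So $dn'=O(m)$.

The planted labeling extends to the new graph with the same cost. The new instance is again semi-random: add cloud edges to $F$ with probability $\eps$ and leave their constraints unchanged. Given a labeling of the new graph, assign to $v$ the most frequent label in its cloud. If this changes $t$ copies, then at most $Dt$ original edges become violated, while at least $Dt$ cloud edges were violated before. So the cost does not increase, and it suffices to treat the new graph.

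\emph{Decomposition.} Consider a graph with at most $N$ vertices, and let $s=\log^{20}N$. As long as possible, take a piece with more than $s^4$ vertices and apply one of the following steps. Here $L$ and $\Pi$ refer to the piece.
\begin{enumerate}
\item If $\lambda_2(L)<d/\log^4N$, split off a set $S$ of at most half the vertices with $|\partial S|\le2d|S|/\log^2N$.
\item If $\Pi_{vv}>1/s$ for some $v$, split off a set $S$ with $|S|\le s^4$ and $|\partial S|\le5\sqrt\lambda\,d|S|$.
\end{enumerate}
The first step is Cheeger's inequality. For the second we use the random walk argument of Arora, Barak and Steurer~\cite{ABS}. Let $P=I-L/(2d)$, $a_t=\|P^t\one_v\|^2$ and $t_0=\lceil\log s/\lambda\rceil$. The sequence $a_t$ is nonincreasing, $a_0=1$, and
\[a_{t_0}\ge(1-\lambda/2)^{2t_0}/s\ge e^{-3\lambda t_0}\ge(es)^{-3}.\]
So $a_{t+1}\ge(1-3\lambda)a_t$ for some $t<t_0$. The probability vector $p=P^t\one_v$ satisfies $p^TPp\ge a_{t+1}$, and hence $\En(p)\le6\lambda d\|p\|^2$. Let $p'=\max(p-\|p\|^2/4,0)$ coordinatewise. Then $\|p'\|^2\ge\|p\|^2/2$ and $\En(p')\le\En(p)$, and the support of $p'$ has size at most $4/\|p\|^2\le s^4$. A level set of $p'$ is the required $S$.

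A vertex belongs to $S$ at most $\log_2N$ times in the first step and at most once in the second. So we cut at most $(5\sqrt\lambda+O(1/\log N))d$ edges per vertex. Every final piece with more than $s^4$ vertices is connected and satisfies $\|h_e\|^2\le4\log^4N/s=4\log^{-16}N$. Thus it is $\lambda$-smooth.

Run this procedure with $N=n'$. Then run it again, with $N=\log^{80}n'$, on each piece of at most that size. In total we cut $O(\sqrt\lambda)dn'$ edges, and the decomposition does not depend on $F$. Each piece is now either $\lambda$-smooth, with size tending to infinity, or has $O((\log\log n')^{80})$ vertices.

\emph{Solving the pieces.} We solve each small piece optimally, by testing every subset of its edges for satisfiability. This takes time $(n')^{o(1)}k^{O(1)}$. On each smooth piece $H$, we take the best labeling in the list from Theorem~\ref{thm:smooth}, or any labeling if the list is empty. With probability $1-o(1)$, its cost exceeds that of $x^*$ on $H$ by at most $\lambda d|V(H)|$. By Markov's inequality, with probability $1-o(1)$ the pieces where this fails contain $o(n')$ vertices in total. The excess cost is therefore $O(\sqrt\lambda)dn'=O(\sqrt\lambda)m$.
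\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:reduce} in case (a), with $\lambda=c\delta^2$ and $D=\lceil C(\eta\lambda)^{-9}\rceil$. For the last statement, note that $\cost(x^*)\le|F|\le(\eps+o(1))m$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If the average degree is at least $C\eta^{-9}$, Theorem~\ref{thm:main} with $\delta=1/4$ gives value at least $1/5$. Otherwise, we satisfy all edges of a spanning forest. It has at least $n/2\ge c\eta^9m$ edges. This proves the first bound.

For the second, let $D=1$ and $\lambda=200C_0^2\eps^{1/301}$. If $\lambda>1$, the bound is trivial for large enough $C$. Otherwise Lemma~\ref{lem:reduce} applies in case (b) and gives value $1-O(\eps^{1/602})$. We output the better of the two labelings.
\end{proof}

\section{Hardness: Semi-Random Instances on Sparse Graphs}

In a 2--to--2 game, the constraint on each edge $e$ is a disjoint union of two permutations $\pi_e^0$ and $\pi_e^1$. The \emph{2--to--2 conjecture}, in the form we use, says that for every $\gamma>0$ and some $k$, no randomized polynomial-time algorithm distinguishes satisfiable games from games of value less than $\gamma$. The following theorem combines the reduction of~\cite{KMM} with edge subdivision.

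\begin{theorem}\label{thm:hard}
Assume the 2--to--2 conjecture. Let $0<\eps<1/2$, $t=\lceil1/\eps\rceil-1$ and $\gamma>0$. For some $k$, no polynomial-time algorithm finds a labeling of value at least $1-1/t+\gamma$ with probability $1-o(1)$ on semi-random instances of average degree at most $4$.
\end{theorem}
Since $1/t>\eps$, the guarantee of Theorem~\ref{thm:main} fails on such graphs when $\delta$ is small.

\begin{proof}
Given a 2--to--2 game, choose one of $\pi_e^0,\pi_e^1$ uniformly for each edge $e$. Replace $e$ by a path of $t\ge2$ edges. Put uniformly random permutations on the path, conditioned on their composition being the chosen permutation. The average degree is at most $2t/(t-1)\le4$. A labeling of value $1-1/t+\gamma$ fully satisfies at least a $\gamma t$ fraction of the paths. So it gives a labeling of the game of value at least $\gamma$.

It remains to show that if the game is satisfiable, an adversary can generate this distribution. She takes a satisfying labeling and, for each $e$, a random factorization of the permutation that this labeling satisfies. The resulting instance is satisfiable. A path meets $F$ with probability
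\[p=1-(1-\eps)^t\ge1-(1-\eps)^{1/\eps-1}\ge1/2.\]
When it does, with probability $1/(2p)$ she overwrites the first noisy edge of the path so that the composition becomes the other permutation. Each composition now has probability $1/2$. The other $t-1$ factors remain independent and uniform, so the factorization is uniform given the composition.
\end{proof}

\end{document}
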